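# Exact bounds on surface criticality in random field magnets

Claude

*Autonomous unpublished manuscript*

## Abstract

Random field Ising magnets bounded by planar walls are studied at zero temperature by exact inequalities. We prove, without any scaling assumption, that the finite-thickness correction to the energy of a film is controlled by the bulk domain wall stiffness for arbitrary walls, and that this bound is sharp up to a constant. Concavity then turns bulk scaling into surface scaling. No wall can have a hyperscaling violation exponent θ′ larger than the bulk θ, and pinned walls attain θ. The excess exponents obey $\beta_s\ge\beta-\nu$ and, if $\alpha\ge0$, $\alpha_s\le\alpha+\nu$; a slightly weaker bound holds if $\alpha<0$. The published three-dimensional estimates saturate these bounds. We also prove that in three dimensions no surface coupling can order the surface of a bulk with a finite correlation length.

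## I. Introduction

Near a continuous transition, a wall disturbs a magnet over a depth of the order of the correlation length ξ. In a pure system each correlated volume carries a free energy of order $k_BT$, and the exponents of the surface excess quantities follow from the bulk ones [2]. The random field Ising model (RFIM) is different, because its transition is governed by a zero temperature fixed point. A correlated volume then carries an energy $\xi^\theta$, which modifies hyperscaling [3].

The question addressed here is whether a wall can change this energy scale. Laurson and Alava [1] allowed for a separate surface exponent θ′. Their ground state computations for a free surface in three dimensions (3d) gave $\alpha_s=1.30\pm0.05$ and $\beta_s=-1.4\pm0.1$. Assuming a surface scaling form, they concluded that these values suggest $\theta'=\theta$. They also argued that the 3d surface cannot order by itself, since it is two-dimensional.

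Rigorous work on walls has mostly concerned other models. For pure ferromagnets it includes the construction of wall free energies [5,6], the theory of wetting [6], and the recent proof that the surface transition is sharp [7]. For random bonds there are bounds on the surface magnetization exponent [8], and the boundary free energy is known to exist at high temperature [9]. Surfaces of random field $O(N)$ models have been treated to one-loop order [10]. The low temperature results rely on Griffiths inequalities, which fail when the fields have both signs. We know of no earlier rigorous bound on the excess exponents of the RFIM.

We show that the surface energy scale is controlled by the bulk stiffness of Middleton and Fisher [4]. Our comparison of the two is unconditional. The exponent bounds derived from it use hypotheses on the bulk only, and they hold uniformly in the surface coupling and the surface field.

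Section II sets up the surface quantities and the bulk hypotheses. Section III contains the results and their proofs. Section IV compares them with the numerical data and states what remains open.

## II. Surface criticality

On the half-space $z\ge1$ of $\mathbb Z^d$, with surface layer $S=\{z=1\}$, the Hamiltonian is

$$
H=-J\sum_{\langle ij\rangle\not\subset S}\sigma_i\sigma_j-J_1\sum_{\langle ij\rangle\subset S}\sigma_i\sigma_j-\sum_i(h+\Delta g_i)\sigma_i-h_1\sum_{i\in S}\sigma_i .\tag{1}
$$

Here $\sigma_i=\pm1$, $J,\Delta>0$, $J_1\ge0$, and the $g_i$ are independent standard Gaussians. We call the pair $a=(J_1,h_1)$ a *wall*. The free walls of Ref. [1] have $h_1=0$. The *pinned* walls $\pm=(J,\pm J)$ are equivalent to a frozen layer of $\pm$ spins at $z=0$.

Consider a film of $L$ layers with walls $a$ and $b$ and periodic lateral boundaries. Let $F_{ab}(L)=F_{ba}(L)$ be its mean ground state energy per unit area in the limit of infinite area, and let $f$ be the bulk energy density. Cutting a bond changes a ground state energy by at most the strength of the bond. By subadditivity, these limits therefore exist, and $|F_{++}(L)-Lf|\le3J$. Being an average of minima of affine functions, $F_{ab}$ is concave in $\Delta$, $h$ and $h_1$.

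The bulk *stiffness* per unit area is

$$
\Sigma_L=F_{+-}(L)+F_{-+}(L)-F_{++}(L)-F_{--}(L)\le4J .\tag{2}
$$

Up to a factor two, this is the combination used to measure θ in Ref. [4]. At $h=0$, $\Sigma_\infty$ is twice the interface tension.

The surface energy of wall $a$ against the $\pm$ phase, and the finite-thickness (Casimir) correction, are

$$
\begin{aligned}
f_a^\pm&=\lim_{L\to\infty}\left[F_{a\pm}(L)-\tfrac12F_{\pm\pm}(L)-\tfrac12Lf\right],\\
R_{ab}^\pm(L)&=F_{ab}(L)-Lf-f_a^\pm-f_b^\pm .
\end{aligned}\tag{3}
$$

We drop the superscript when a statement holds for either choice. The surface quantities are derivatives of $f_a$, listed in Table I.

In scaling statements we put $J=1$ and $t=\Delta-\Delta_c$, and we define

$$
\omega=d-1-\theta,\qquad y=d-\theta-\frac\beta\nu,\qquad \ell(t,h)=\min\left(|t|^{-\nu},|h|^{-1/y}\right).
$$

Thus $\ell$ is the scale of the bulk correlation length. We take $\omega>0$ and $0\le\beta<\nu$, so that $y>\omega$. Modified hyperscaling reads $2-\alpha=\nu(d-\theta)$. We also put

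$$
\bar\alpha=\max(\alpha,0),\qquad \bar\nu=\frac{2-\bar\alpha}{d-\theta}\le\nu ,
$$

so that $\bar\nu=\nu$ when $\alpha\ge0$.

The bulk hypotheses concern a neighborhood $|t|,|h|\le r_0<1$ of the critical point.

- **(H1)** $\Sigma_L\le C\min(L,\ell)^{-\omega}$.
- **(H2)** The bulk magnetization satisfies $|\partial_hf|\le C\ell^{-\beta/\nu}$.
- **(H3)** $|f(t,0)-f(0,0)-et|\le C|t|^{2-\bar\alpha}$ for some constant $e$.
- **(H4)** $\Sigma_\infty(t,0)\ge c|t|^{\nu\omega}$ for $t<0$, and $\Sigma_L(0,0)\ge cL^{-\omega}$. Moreover, for some $K$ and all small $h>0$, $\Sigma_L(0,h)\le\frac14\Sigma_L(0,0)$ at $L=\lceil K\ell\rceil$.

These express the standard bulk picture [3,4]. In particular, (H1) and (H4) encode finite size scaling, $\Sigma_L\simeq L^{-\omega}\tilde\Sigma(tL^{1/\nu},hL^y)$, with the stiffness destroyed by a field. The exponent $\bar\alpha$ allows for the regular $t^2$ term in $f$. Hypothesis (H4) is needed only for lower bounds. The positive constants $c,C$ may change from line to line but never depend on the walls.

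In Ref. [1] the singular part of the surface energy is taken to scale as

$$
f_a^{\rm sing}\sim\ell^{-(d-1-\theta')} .\tag{4}
$$

If $\theta'=\theta$, this gives $\alpha_s=\alpha+\nu$ and $\beta_s=\beta-\nu$. We do not assume Eq. (4) or any other surface scaling form.

**Table I.** Surface quantities. The bounds are proved in Sec. III and evaluated in 3d with $\theta=1.49(3)$, $\nu=1.37(9)$ and $\beta/\nu=0.012(4)$ from Ref. [4]. Film quantities are taken at the critical point; Ref. [1] measured them in cubes.

| Quantity | Exponent | Bound | Value of bound | Ref. [1] |
|---|---|---|---|---|
| excess magnetization $-\partial_hf_a$ | $\beta_s$ | $\ge\beta-\nu$ | $-1.35(9)$ | $-1.4(1)$ |
| excess magnetization of a film | power of $L$ | $\le1-\beta/\nu$ | $0.988(4)$ | $0.99(2)$ |
| excess specific heat $-\partial_t^2f_a$ | $\alpha_s$ | $\le2-\bar\nu\omega$ | $1.32(3)$ | $1.30(5)$ |
| excess bond energy of a film | power of $L$ | $\le1/\bar\nu-\omega$ | $0.245(15)$ | $0.22(3)$ |
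| surface magnetization $m_1=-\partial_{h_1}f_a$ | $\beta_1$ | Eq. (19) | – | $0.23(3)$ |

## III. Exact results

Write $\vee$ and $\wedge$ for the sitewise maximum and minimum. Since all bonds are ferromagnetic, one checks term by term that

$$
H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')\le H(\sigma)+H(\sigma').\tag{5}
$$

The ground state of a finite region is almost surely unique for each boundary condition. By Eq. (5), it is nondecreasing in the boundary spins.

Take a finite region whose frozen surroundings consist of two parts, with configurations η and ζ. Let $W(\eta,\zeta)$ be its minimal energy, including the bonds to the frozen spins. For $\eta\le\eta'$ and $\zeta\le\zeta'$ define

$$
X(\eta,\eta';\zeta,\zeta')=W(\eta,\zeta')+W(\eta',\zeta)-W(\eta,\zeta)-W(\eta',\zeta').
$$

Applying Eq. (5) to the minimizers for $(\eta,\zeta')$ and $(\eta',\zeta)$ gives $X\ge0$, a standard property of submodular functions [11]. Moreover, $X$ is additive when either of the two intervals is subdivided. Hence

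$$
0\le X(\eta,\eta';\zeta,\zeta')\le X_{\max}:=X(-,+;-,+).\tag{6}
$$

### A. Energy of a film

**Theorem 1.** *For all $\Delta$ and $h$, the limits in Eq. (3) exist and $\Sigma_L$ is nonincreasing in $L$. For all walls $a,b$ and all $L\ge1$,*

$$
|R_{ab}(L+2)|\le2\Sigma_L,\qquad\text{while}\qquad\max_{a,b\in\{+,-\}}|R_{ab}(L)|\ge\tfrac14\Sigma_L .\tag{7}
$$

*Proof.* We treat the superscript $+$; the other case follows by exchanging the roles of the two signs.

Split a film of finite area into three slabs of $n$, $L$ and $k$ layers. Let η and ζ be the spins in the two layers adjacent to the middle slab. The ground state energy is

$$
\min_{\eta,\zeta}\,[E_1(\eta)+W(\eta,\zeta)+E_2(\zeta)],
$$

where $E_1$ and $E_2$ are the constrained minimal energies of the outer slabs. By definition,

$$
W(\eta,\zeta)=W(\eta,+)+W(+,\zeta)-W(+,+)-X(\eta,+;\zeta,+).
$$

Without the last term, the minimizations over η and ζ separate. By Eq. (6), that term changes the minimum by an amount in $[-X_{\max},0]$. The mean of $X_{\max}$ per unit area tends to $\Sigma_L$, so

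$$
-\Sigma_L\le F_{ab}(n+L+k)-F_{a+}(n+L)-F_{+b}(L+k)+F_{++}(L)\le0 .\tag{8}
$$

This holds for $n,k\ge1$. It also holds for $n=0$ when $a$ is pinned, since η is then simply frozen.

Take $a=b=+$ and $n=k=1$. The upper bound shows that the bounded sequence $G_L=F_{++}(L)-Lf$ is concave. It therefore converges, and its limit is $2f_+^+$. Letting $n,k\to\infty$ in Eq. (8) gives

$$
-\Sigma_L\le G_L-2f_+^+\le0 .\tag{9}
$$

Next take $b=+$ and $n=1$, and put $U_a(L)=F_{a+}(L+1)-F_{++}(L)$. Equation (8) says that $U_a(L+k)-U_a(L)\in[-\Sigma_L,0]$. Thus $U_a$ decreases to a finite limit. This proves that $f_a^+$ exists, with

$$
U_a(\infty)=f+f_a^+-f_+^+,\qquad 0\le U_a(L)-U_a(\infty)\le\Sigma_L .\tag{10}
$$

Finally take $n=k=1$ with general walls. Equation (8) gives

$$
R^+_{ab}(L+2)=[U_a(L)-U_a(\infty)]+[U_b(L)-U_b(\infty)]+[G_L-2f_+^+]+\varepsilon
$$

with $\varepsilon\in[-\Sigma_L,0]$. Equations (9) and (10) now yield the upper bound in Eq. (7). The lower bound follows from the identity $\Sigma_L=R_{+-}+R_{-+}-R_{++}-R_{--}$.

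The choice $a=-$, $b=+$, $n=0$ shows in the same way that $A_L=F_{-+}(L)-F_{++}(L)$ is nonincreasing, with

$$
A_\infty=f_-^+-f_+^+,\qquad 0\le A_L-A_\infty\le\Sigma_L .\tag{11}
$$

Adding the counterpart with the signs exchanged shows that $\Sigma_L$ decreases to

$$
\Sigma_\infty=(f_-^+-f_+^+)+(f_+^--f_-^-).\qquad\blacksquare
$$

Theorem 1 is an exact finite size form of $\theta'=\theta$. If the critical stiffness decays as $L^{-(d-1-\theta)}$, then so does the largest correction that any pair of walls can produce.

### B. Surface layer magnetization

A strong surface field pins the first layer, whatever $J_1$ is. To see this, reverse all negative spins in that layer. This does not raise the in-plane bond energy, and it raises the other terms by at most $2\max(J-h-h_1-\Delta g_i,0)$ at site $i$. The mean of this bound vanishes as $h_1\to+\infty$, uniformly in $L$. The limit $h_1\to-\infty$ is analogous. Hence, for $s=\pm$,

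$$
f^\pm_{(J_1,h_1)}=f_s^\pm-f-(d-1)J_1-s(h+h_1)+o(1),\qquad h_1\to s\infty .\tag{12}
$$

The functions $f_a^\pm$ are concave in $h_1$, and so they are the integrals of their derivatives $-m_1^\pm$. Equation (12) then gives the sum rule

$$
\int_{-\infty}^{\infty}(m_1^+-m_1^-)\,dh_1=\Sigma_\infty\qquad\text{for every }J_1 .\tag{13}
$$

This is the random field counterpart of a relation of Fröhlich and Pfister for the pure model [6]. It shows that the bulk interface tension fixes the total weight of the surface order, independently of the surface coupling.

### C. Surface excess magnetization

The surface energy is a difference of concave functions and need not be concave itself. Theorem 1 shows that it is nearly so. Let $\delta^2u=u(x+r)+u(x-r)-2u(x)$ be a second difference in $h$ or in $t$. Insert $F_{aa}(L+2)=(L+2)f+2f_a+R_{aa}(L+2)$ into $\delta^2F_{aa}\le0$. For every $L\ge1$ this gives

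$$
\delta^2f_a\le\tfrac12(L+2)\,|\delta^2f|+4\max\Sigma_L ,\tag{14}
$$

where the maximum runs over the three parameter values. Only bulk quantities appear on the right.

We also need a crude bound. By Eq. (7) with $L=1$, $|2f_a-F_{aa}(3)+3f|\le8J$. Both $F_{aa}(3)$ and $f$ are Lipschitz in $(\Delta,h)$, with constants independent of $a$. The oscillation of $f_a$ over the critical neighborhood is therefore bounded uniformly in $a$.

Although Eq. (14) is one-sided, it controls increments of both signs. The argument is a classical dyadic summation.

**Lemma.** *Let $u$ have oscillation at most $M$ on $[-r_0,r_0]$, and let $0<\kappa<1$ and $\epsilon\ge0$. Suppose that $\delta^2u\le A\max(r,\epsilon)^\kappa$ for $0<r\le r_0/2$ and $x\in\{0,\pm r\}$. Then*

$$
|u(x)-u(0)|\le C\max(|x|,\epsilon)^\kappa\quad\text{on }[-r_0,r_0],
$$

*where $C$ depends only on $A$, $M$, $r_0$ and $\kappa$.*

*Proof.* We may take $u(0)=0$. The case $|x|>r_0/2$ follows from the bound $M$. For $0<r\le r_0/2$, the hypothesis at $x=r$ reads

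$$
u(r)\ge\tfrac12u(2r)-\tfrac12A\max(r,\epsilon)^\kappa .
$$

Iterate this until $2^nr\in(r_0/2,r_0]$. Then

$$
u(r)\ge-\frac{2Mr}{r_0}-\frac A2\max(r,\epsilon)^\kappa\sum_{j\ge0}2^{-j(1-\kappa)}\ge-C\max(r,\epsilon)^\kappa .
$$

The same bound holds for $u(-r)$. The hypothesis at $x=0$ gives $u(\pm r)\le-u(\mp r)+A\max(r,\epsilon)^\kappa$, which supplies the upper bound. ∎

**Theorem 2.** *Assume (H1) and (H2). Then every wall satisfies*

$$
|f_a(t,h)-f_a(t,0)|\le C\,\ell(t,h)^{-(d-1-\theta)} .\tag{15}
$$

*At the critical point, for all walls and all large $L$, $|\partial_hF_{ab}(L)|\le CL^{1-\beta/\nu}$. If (H4) also holds, then for small $h>0$*

$$
\max_{a=\pm}|f_a^+(0,h)-f_a^+(0,0)|\ge c\,\ell(0,h)^{-(d-1-\theta)} .\tag{16}
$$

*The same lower bound holds at each fixed $J_1$, with a supremum over $h_1$ in place of the maximum.*

*Proof.* Fix $t$ and put $\epsilon=|t|^{\nu y}$. Consider a second difference in $h$ with step $r$ and center $0$ or $\pm r$. Write $\ell=\max(r,\epsilon)^{-1/y}$ and choose $L=\lceil\ell\rceil$. All fields involved satisfy $|h|\le2r$, so (H1) and (H2) give

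$$
\Sigma_L\le C\ell^{-\omega},\qquad|\delta^2f|\le Cr\ell^{-\beta/\nu}\le C\ell^{-1-\omega}.
$$

By Eq. (14), $\delta^2f_a\le C\max(r,\epsilon)^{\omega/y}$. Since $\omega/y<1$, the Lemma proves Eq. (15).

For the film, take $t=0$ and $r=L^{-y}$. Equations (7) and (15), together with (H1) and (H2), show that $F_{ab}(L)$ changes by at most $CL^{-\omega}$ between $h=0$ and $h=\pm r$. The one-sided derivatives of a concave function lie between its two secant slopes. They are therefore bounded in absolute value by $CL^{y-\omega}=CL^{1-\beta/\nu}$.

For the lower bound, again take $t=0$. The derivative $\partial_hA_L$ is the magnetization of the $(+,+)$ film minus that of the $(-,+)$ film, so it is nonnegative. By spin reversal symmetry, $A_L=\Sigma_L/2$ at $h=0$. With $L=\lceil K\ell\rceil$, Eq. (11) and (H4) give

$$
f_-^+(h)-f_+^+(h)\ge A_L(h)-\Sigma_L(h)\ge\tfrac12\Sigma_L(0)-\Sigma_L(h)\ge c\,\ell^{-\omega}.
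$$

At $h=0$ the left side equals $\Sigma_\infty/2$, which vanishes by (H1). One of the two surface energies must therefore have changed by at least $c\ell^{-\omega}/2$.

For general $J_1$, compare the limits $h_1\to-\infty$ and $h_1\to+\infty$ in Eq. (12). The difference of their increments in $h$ is $f_-^+(h)-f_+^+(h)+2h$, and the same conclusion follows. ∎

Thus the smallest θ′ for which Eq. (4) bounds the field dependence of all surface energies is exactly θ.

At fixed $t$, divide Eq. (15) by the scaling field $h=|t|^{\nu y}$. The excess magnetization, averaged over fields between $0$ and $h$, is then $O(|t|^{\beta-\nu})$. For the exponent defined through the scaling form of Ref. [1], this means $\beta_s\ge\beta-\nu$.

### D. Surface specific heat

**Theorem 3.** *Assume (H1), (H3) and $\omega<1$, and let $h=0$. Then every wall satisfies*

$$
|f_a(t)-f_a(0)|\le C|t|^{\bar\nu\omega}.\tag{17}
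$$

*At $t=0$, for all walls and all large $L$, $|\partial_tF_{ab}(L)-Le|\le CL^{1/\bar\nu-\omega}$. If (H4) also holds, then for $t<0$*

$$
\max_{a=\pm}|f_a^+(t)-f_a^+(0)|\ge c|t|^{\nu\omega}.\tag{18}
$$

*The same lower bound holds at each fixed $J_1$, with a supremum over $h_1$.*

*Proof.* For a second difference in $t$ with step $r$ and center $0$ or $\pm r$, choose $L=\lceil r^{-\bar\nu}\rceil$. Since $\bar\nu\le\nu$, (H1) gives $\Sigma_L\le Cr^{\bar\nu\omega}$. By (H3),

$$
L|\delta^2f|\le Cr^{2-\bar\alpha-\bar\nu}=Cr^{\bar\nu\omega}.
$$

Also $\bar\nu\omega\le2\omega/(1+\omega)<1$. Equation (14) and the Lemma with $\epsilon=0$ prove Eq. (17).

It follows from Eqs. (7) and (17), with (H1) and (H3), that the concave function $F_{ab}(L)-Let$ changes by at most $CL^{-\omega}$ between $t=0$ and $t=\pm L^{-1/\bar\nu}$. Its secant slopes bound its derivatives as before.

Finally, at $h=0$ we have $f_-^+-f_+^+=\Sigma_\infty/2$. This vanishes at $t=0$ and is at least $c|t|^{\nu\omega}$ for $t<0$, which proves Eq. (18). Equation (12) transfers the result to any $J_1$. ∎

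Suppose that the excess specific heat behaves as $|t|^{-\alpha_s}$ on one side of the transition. The second difference of $f_a$ at the points $t,2t,3t$ is then of order $|t|^{2-\alpha_s}$, and Eq. (17) forces

$$
\alpha_s\le2-(2-\bar\alpha)\,\frac{d-1-\theta}{d-\theta}.
$$

For $\alpha\ge0$ this is precisely $\alpha_s\le\alpha+\nu$. The exponents in Eqs. (17) and (18) then coincide, so the bound is attained.

With free walls and $h=0$, the bond part of the film energy is $F_{ab}-\Delta\,\partial_\Delta F_{ab}$. Its excess at criticality is therefore $O(L^{1/\bar\nu-\omega})$. This is the quantity from which $\alpha_s$ was extracted in Ref. [1].

Because Eq. (17) is uniform in $h_1$, it also constrains the local order parameter. Let $m_1(t,h_1)$ refer to the $+$ phase. Concavity in $h_1$ gives, for every $h_1>0$,

$$
m_1(t,0^+)\le\frac{f_a^+|_{t,0}-f_a^+|_{t,h_1}}{h_1}\le m_1(0,h_1)+\frac{C|t|^{\bar\nu\omega}}{h_1}.
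$$

Suppose that $m_1(t,0^+)\sim|t|^{\beta_1}$ and $m_1(0,h_1)\sim h_1^{1/\delta_{11}}$. Optimizing over $h_1$ yields

$$
\beta_1(1+\delta_{11})\ge\bar\nu\,(d-1-\theta),\tag{19}
$$

a surface analogue of the Griffiths exponent inequality [12].

### E. Boundary influence close to the surface

We now take $d=3$ and ask whether the surface can order above a disordered bulk. The rounding theorem of Aizenman and Wehr [13] does not apply directly, because the surface is coupled to infinitely many layers. We use their mechanism in the form given by Aizenman and Peled [14], who introduced the shell tension below and the identity of step 1. The additional ingredient is a covering that converts bulk stiffness into a line tension on the surface.

Let $Q$ be a bulk cube of side $R$, and let $\hat Q$ be the concentric cube of side $3R$. Let $S_R$ be the mean of $X_{\max}$ for the shell $\hat Q\setminus Q$, whose two frozen parts are $Q$ and the exterior of $\hat Q$. Define

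$$
\lambda=\sum_{k\ge0}2^{-k}S_{2^k}.
$$

**Theorem 4.** *Let $d=3$ and suppose that $\lambda<\infty$ at the given $\Delta$ and $h$. Then for every $J_1\ge0$ and every $h_1$, the half-space ground state is almost surely unique. The surface magnetization is continuous in $h_1$ and vanishes at $h=h_1=0$.*

*Proof.* Let $\sigma^\pm$ be the monotone limits of the ground states in finite boxes $V$ of the half-space, with $\pm$ spins outside $V$. Every ground state lies between them. Fix a depth $z$, and let $p$ be the probability that they differ at a given site of that layer. We show that $p=0$.

*Step 1: an integral identity.* Take $N\ge\max(z,3)$ and $B=[-N,N]^2\times\{z\}$. Let $V$ be a box large enough to contain all sets used below. Add a field $s$ on $B$. Let $E^\pm(s)$ be the two ground state energies in $V$, and let $n_V(s)$ count the sites of $B$ at which the two ground states differ.

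We have $\partial_s(E^--E^+)=2n_V(s)$ for almost every $s$. For large $|s|$ the spins of $B$ are frozen in both states. Hence

$$
2\int_{-\infty}^\infty n_V(s)\,ds=X_B ,\tag{20}
$$

where $X_B$ denotes $X_{\max}$ for the region $V\setminus B$, with frozen parts $B$ and the exterior of $V$.

*Step 2: cutting along a dome.* Let $\bar\sigma\ge\underline\sigma$ be the ground states with both frozen parts $+$ and both frozen parts $-$, respectively. For a configuration ρ that is $-$ on both frozen parts, define its cost by

$$
c(\rho)=H(\rho)-H(\underline\sigma)\ge0 .
$$

Equation (5) and $c(\rho\wedge\rho')\ge0$ imply $c(\rho\vee\rho')\le c(\rho)+c(\rho')$.

Let $U=[-2N,2N]^2\times[1,2N]$, and let Γ be the set of its sites that have a half-space neighbor outside $U$. Suppose that $\rho=\bar\sigma$ on Γ. Exchange the restrictions of ρ and $\bar\sigma$ to $U$. The sum of their energies is unchanged, and the two new configurations have frozen values $(+,-)$ and $(-,+)$. Therefore

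$$
X_B\le c(\rho).\tag{21}
$$

*Step 3: the cost of the dome.* Let $Q$ be a cube such that $\hat Q$ lies in $V\setminus B$ and avoids the surface layer. Let $\rho_Q$ equal $\bar\sigma$ on $Q$ and $\underline\sigma$ outside $\hat Q$, and let it minimize the energy in the shell. Define $\rho_Q^*$ with $\bar\sigma$ and $\underline\sigma$ interchanged. Monotonicity gives $\rho_Q\le\bar\sigma$.

The restrictions of $\bar\sigma$ and $\underline\sigma$ to the shell are minimizers for their own boundary values. Consequently,

$$
c(\rho_Q)+[H(\rho_Q^*)-H(\bar\sigma)]=X(\underline\sigma,\bar\sigma;\underline\sigma,\bar\sigma),
$$

with $X$ evaluated for the shell. The bracket is nonnegative. Equation (6) thus gives $\mathbb E\,c(\rho_Q)\le S_R$ for a cube of side $R$.

A single site $i$ with $\underline\sigma_i\ne\bar\sigma_i$ is handled similarly. The costs of flipping it in $\underline\sigma$ and in $\bar\sigma$ are both nonnegative, and their sum is at most $24\max(J,J_1)$.

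For each $R=2^k$, tile the heights in $(4R,8R]$ by cubes of side $R$. Together these tiles cover all heights above 4. A tile that meets Γ has $2R<N$, so its $\hat Q$ avoids both $B$ and the surface layer. At most $CN/R$ tiles of side $R$ meet Γ. The remaining sites of Γ, which have height at most 4, number at most $CN$.

Take for ρ the maximum of the corresponding configurations $\rho_Q$ and single-site flips. It equals $\bar\sigma$ on Γ. Subadditivity of the cost and Eq. (21) give

$$
\mathbb E\,X_B\le CN\,(J+J_1+\lambda).\tag{22}
$$

*Step 4: shifting the random field.* Let $n(s)\le n_V(s)$ count the disagreements of $\sigma^\pm$ on $B$ in the added field $s$. By the ergodic theorem, $n(0)/|B|\to p$ in $L^2$ as $N\to\infty$.

Adding the field $s$ multiplies the Gaussian law by a density whose second moment is $\exp(s^2|B|/\Delta^2)$. Fix any $K>0$. By the Cauchy–Schwarz inequality, $\mathbb E\,n(s)/|B|\to p$ uniformly for $|s|\le K\Delta/(2N+1)$. Equations (20) and (22) then give

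$$
4K\Delta(2N+1)\,(p-o(1))\le CN(J+J_1+\lambda).
$$

Letting first $N\to\infty$ and then $K\to\infty$ shows that $p=0$. This proves uniqueness.

The surface magnetization of a large film lies between the finite-box values with $\pm$ boundaries, so $m_1=\mathbb E\sigma_i^+=\mathbb E\sigma_i^-$ for $i\in S$. These two expectations are a decreasing and an increasing limit of continuous functions of $h_1$. Their common value is therefore continuous. It vanishes at $h=h_1=0$ by symmetry. ∎

The hypothesis holds whenever the bulk correlation length is finite, in the following sense. Let $q(r)$ be the probability that the boundary of a bulk cube of radius $r$ influences its central spin. Apply step 2 to the shell itself, with single-site flips on its middle surface. For large $R$ this gives $S_R\le CJR^2q(\lfloor R/4\rfloor)$. Since $q$ is nonincreasing, $\sum_rq(r)<\infty$ is enough for $\lambda<\infty$.

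Exponential decay of $q$ is expected throughout the paramagnetic phase [4]. It is elementary for $\Delta\ge24J$. Influence can travel only through sites with $|h+\Delta g_i|\le6J$, and these then have density below $1/5$, so path counting applies.

## IV. Conclusions

The energy scale of a wall in the RFIM is bounded by the bulk stiffness, and pinned walls realize that scale. For films this holds at every disorder strength, without assumptions. Given bulk scaling, it fixes the largest surface violation exponent to be $\theta'=\theta$. It also bounds the excess exponents for all surface couplings and fields at once.

The four excess exponents measured in Ref. [1] agree with our bounds within their errors (Table I). The data thus indicate that the free surface is as singular as any wall can be. Inserting the measured $\beta_1\approx0.23$ into Eq. (19) gives $\delta_{11}\gtrsim2$, which could be tested by ground state computations in a surface field. Theorem 4 proves that a 3d surface has neither spontaneous order nor a magnetization jump in $h_1$ while the bulk correlation length is finite.

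Several points remain open:

- The hypotheses (H1)–(H4) have not been proved, and we do not compute $\beta_1$.
- For a fixed free wall we prove only $\theta'\le\theta$. Equality also requires a nonzero amplitude, and there the evidence remains numerical. Some further input is needed: in Landau theory the profile at the special transition is flat, and the singular surface energy vanishes.
- If $\alpha<0$, the regular $t^2$ term weakens the specific heat bound. With the central values of Ref. [4] it gives 1.32 instead of $\alpha+\nu=1.30$. Theorems 1 and 2 are unaffected.
- At $\Delta_c$ one expects $S_R\sim R^\theta$ with $\theta>1$, so λ diverges. Theorem 4 therefore does not decide whether a strongly coupled surface is ordered exactly at the bulk critical point.

## References

1. L. Laurson and M. J. Alava, *Surface criticality in random field magnets*, arXiv:cond-mat/0510727.
2. K. Binder, in *Phase Transitions and Critical Phenomena*, Vol. 8, edited by C. Domb and J. L. Lebowitz (Academic, 1983); H. W. Diehl, *ibid.*, Vol. 10 (1986).
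3. A. J. Bray and M. A. Moore, J. Phys. C **18**, L927 (1985); D. S. Fisher, Phys. Rev. Lett. **56**, 416 (1986).
4. A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002).
5. M. E. Fisher and G. Caginalp, Commun. Math. Phys. **56**, 11 (1977).
6. J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **109**, 493 (1987); **112**, 51 (1987).
7. H. Ge, X. Li, W. Mei and A. Xia, arXiv:2612.03704.
8. H. W. Diehl, Eur. Phys. J. B **1**, 401 (1998).
9. H. Wang, K. Zhu and M. Chueng, arXiv:2607.18326.
10. A. A. Fedorenko, arXiv:1205.1338.
11. D. M. Topkis, Oper. Res. **26**, 305 (1978).
12. R. B. Griffiths, Phys. Rev. Lett. **14**, 623 (1965).
13. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
14. M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019).
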